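\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Observation}{Observation}
\newcommand{\dc}{\dim_{COG}}
\newcommand{\dper}{\dim_{PER}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Representing graphs with an excluded minor\\as the intersection of cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cograph dimension $\dc(G)$ of a graph $G$ is the least number of cographs on $V(G)$ whose edge sets intersect in $E(G)$. We show that its largest value on $K_t$-minor-free graphs is $\Theta(t/\sqrt{\log t})$. More generally, its largest value on any minor-closed class with edge density $d$ lies between $\Omega(d/\log d)$ and $O(d\log\log d/\log d)$, and is $\Theta(d/\log d)$ if the class excludes a complete graph on at most $d/\log\log d$ vertices. We also show that the largest value is $\Theta(\sqrt g/\log g)$ for Euler genus $g$ and $\Theta(\Delta)$ for maximum degree $\Delta$. All these statements hold for the permutation dimension of Kratochv\'il and Tuza as well.
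\end{abstract}

\section{Introduction}

Graphs are finite and simple, logarithms have base 2, and $[n]=\{1,\ldots,n\}$. A \emph{cograph} is a graph with no induced path on four vertices.

\begin{Definition}[Intersection dimension~\cite{KT}]
For a class $\mathcal A$ of graphs, $\dim_{\mathcal A}(G)$ is the least $k$ such that $E(G)=E(G_1)\cap\cdots\cap E(G_k)$ for some $G_1,\ldots,G_k\in\mathcal A$ on the vertex set $V(G)$.
\end{Definition}

Interval graphs give the boxicity, permutation graphs give $\dper(G)$, and cographs give $\dc(G)$. Every cograph is a permutation graph, so $\dper(G)\leq\dc(G)$.

Kratochv\'il and Tuza~\cite{KT} proved that planar graphs have permutation dimension at most 12. Chacko and Francis~\cite{CF} showed that 10 cographs suffice for planar graphs, and that $\mathrm{tw}(G)+2$ suffice for any graph $G$, where $\mathrm{tw}$ denotes treewidth. They asked whether the bounds for the classes they considered can be improved. Both results concern minor-closed classes, and we study how large the dimension can be in an arbitrary such class.

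The general tool for this has been the fact that $\dc(G)$ is at most twice the acyclic chromatic number~\cite{AS,CF}. It gives $O(t^2)$ for $K_t$-minor-free graphs, by~\cite{HOQRS,KY}, and $O(g^{4/7})$ for Euler genus $g$, by~\cite{AMS}. We know of no better published bounds. For maximum degree $\Delta$, Aravind and Subramanian~\cite{AS} proved $\dper(G)\leq\Delta(\log\Delta)^{1+o(1)}$. Francis, Majumder and Mathew~\cite{FMM} obtained $\Delta(\log\Delta)^{2+o(1)}$ using only threshold graphs.

Call a graph \emph{$d$-sparse} if each of its minors $H$ has $|E(H)|\leq d|V(H)|$. Our main result (Theorem~\ref{thm:main}) is that every $d$-sparse $K_t$-minor-free graph satisfies
\[
\dc(G)=O\left(\frac d{\log d}+\frac{t\log\log t}{\log t}\right).
\]
The first term is necessary in every minor-closed class of density $d$. With this theorem and its method we determine the order of the maximum of both $\dc$ and $\dper$. It is
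\begin{itemize}
\item $\Theta(t/\sqrt{\log t})$ for $K_t$-minor-free graphs,
\item $\Theta(\sqrt g/\log g)$ for graphs of Euler genus at most $g$, and
\item $\Theta(\Delta)$ for graphs of maximum degree at most $\Delta$.
\end{itemize}
The bound $\mathrm{tw}(G)+2$ also holds for boxicity, a coincidence pointed out in~\cite{CF}. In the three cases above, cographs do strictly better: the maximum boxicity is respectively $\Omega(t\sqrt{\log t})$~\cite{Esp}, $\Theta(\sqrt{g\log g})$~\cite{SW} and $\Theta(\Delta\log\Delta)$~\cite{EKT,GMNS}.

Saving a logarithm by listing all adjacency patterns on small sets is an idea of Lupanov~\cite{Lup}; see also Erd\H{o}s and Pyber~\cite{EP}. We need this saving for graphs of unbounded order, and with only one role for each vertex in each cograph.

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:lower} proves the lower bounds and settles the case of bounded degree. Section~\ref{sec:small} treats $d$-sparse graphs with a vertex cover of size polynomial in $d$, and Section~\ref{sec:tree} glues such graphs along a tree. Section~\ref{sec:minor} reduces the general case to this one, using the polynomial form of the Graph Minor Structure Theorem due to Gorsky, Seweryn and Wiederrecht~\cite{GSW}. A summary and open questions are in Section~\ref{sec:conclusion}.

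\section{Preliminaries}\label{sec:prelim}

In proofs, the parameters $d,k,K,\Delta$ are assumed to be sufficiently large. We write $\polylog d$ for $(\log d)^{O(1)}$. If a hypothesis has an exponent $O(1)$, the constants in the conclusion may depend on it. In our applications all such exponents are absolute constants.

Cographs are closed under complementation, disjoint union, and substitution of a cograph for a vertex. In particular, substituting one graph of cograph dimension at most $K$ into another gives a graph of cograph dimension at most $K$. The comparability graph of a rooted forest is a cograph.

\begin{Definition}[piece]
A \emph{piece} of $G$ is a cograph on a subset of $V(G)$ that shares no edge with $G$. It \emph{covers} the non-edges of $G$ that are its edges.
\end{Definition}

If $K\geq1$ pieces cover all non-edges, then $\dc(G)\leq K$, and conversely. A vertex-disjoint union of pieces is a piece. For example, one piece covers all monochromatic pairs of a proper colouring.

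\begin{Observation}\label{obs:laminar}
Let $U$ and $R$ be disjoint sets, and let $(Z_v)_{v\in R}$ be nonempty subsets of $U$, any two of which are disjoint or nested. Join each $v$ to all of $Z_v$, and join $v$ to $w$ when $Z_w\subsetneq Z_v$. The resulting graph is a cograph.
\end{Observation}
\begin{proof}
Form the inclusion forest of the distinct sets $Z_v$, with the elements of $U$ added as leaves, and substitute independent sets into its comparability graph.
\end{proof}

\begin{Lemma}[\cite{KT,CF}]\label{lem:parts}
Let $V(G)$ be partitioned into $p$ parts. Suppose that $K$ pieces are given on each part and on each union of two parts. Then $(p+1)K$ pieces cover everything that these pieces cover.
\end{Lemma}
\begin{proof}
The pairs of parts can be split into $p$ matchings. Take disjoint unions along each matching, and along the family of single parts.
\end{proof}

The next device is familiar from range queries~\cite{Yao}. In $\{0,\ldots,b^r-1\}$, a \emph{cell of scale $i$} is an interval $[jb^i,(j+1)b^i)$. A \emph{basic interval of scale $i$}, for $0\leq i<r$, is a union of consecutive cells of scale $i$ inside a cell of scale $i+1$.

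\begin{Observation}\label{obs:basic}
Every interval is a union of at most $2r$ basic intervals. A cell of scale $i+1$ contains at most $b^2$ basic intervals of scale $i$.
\end{Observation}

A \emph{packing} is a family of pairwise disjoint sets. It \emph{avoids} an element if none of its members contains that element.

\begin{Lemma}\label{lem:schedule}
Let a set of $K^{O(1)}$ colours be partitioned into blocks, each with a list of at most $\sqrt K$ packings of subsets of that block. There are $16K$ rounds, each choosing at most one packing per block, with the following property. Take a colour $a$ and a multiset of at most $K$ listed packings that avoid $a$, each occurring at most $\sqrt K$ times. These can be assigned to distinct rounds so that each is chosen in its round, and all packings chosen in those rounds avoid $a$.
\end{Lemma}
\begin{proof}
Put $L=\lfloor\sqrt K\rfloor$. Independently for each round and block, choose each listed packing with probability $1/(4L)$, and otherwise choose none.

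Fix $a$ and $j\leq L$ distinct listed packings that avoid it. Given that one of them is chosen in a round, with probability at least $1/2$ none of the others is chosen and all chosen packings avoid $a$. So a round is suitable for one of them with probability at least $j/(8L)$. By Chernoff's inequality, there are fewer than $jK/L$ suitable rounds with probability at most $\exp(-j\sqrt K/4)$. There are $K^{O(j)}$ choices of $a$ and the packings, so in some outcome this never happens. Hall's condition then holds for every multiset in the statement.
\end{proof}

We use the lemma as follows. Given a colouring $\varphi$ of $G$, each vertex $v$ \emph{requests} some members of packings that avoid $\varphi(v)$. For each member $T$ we describe a piece on $\varphi^{-1}(T)$ together with any set of vertices requesting $T$. Within a round these pieces are vertex-disjoint. Thus $16K$ pieces meet all the requests.

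\begin{Observation}\label{obs:shadow}
Let $W\subseteq V(G)$ and let $\mathcal C$ be a family of disjoint connected sets outside $W$. There is a graph $\Gamma$ on $W$, which is a minor of $G$, such that $N(C)\cap W$ is a clique of $\Gamma$ for all but at most $|W|^2$ sets $C\in\mathcal C$.
\end{Observation}
\begin{proof}
Start with no edges. While an unused set has two neighbours in $W$ that are non-adjacent in $\Gamma$, contract it into one of them and add that edge.
\end{proof}

\section{Lower bounds and graphs of bounded degree}\label{sec:lower}

The \emph{density} of a class is the supremum of $|E(G)|/|V(G)|$ over its members. Note that at most $(n!)^{2K}$ graphs on $[n]$ have permutation dimension at most $K$.

\begin{Theorem}\label{thm:lower}
Every minor-closed class of finite density $d\geq4$ contains a graph $G$ with $\dper(G)=\Omega(d/\log d)$.
\end{Theorem}
\begin{proof}
We use Mader's argument~\cite{Mad}. Let $r=\lfloor d\rfloor-1$ and take a minor-minimal nonempty graph in the class with $|E|\geq r|V|$. It has a vertex of degree between $1$ and $2r$, and each of its edges is in at least $r$ triangles. The neighbourhood of that vertex has at most $2r$ vertices and at least $r^2/2$ edges. All its spanning subgraphs are in the class. If they have permutation dimension at most $K$, then $((2r)!)^{2K}\geq2^{r^2/2}$.
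\end{proof}

\begin{Theorem}\label{thm:degree}
Over graphs of maximum degree at most $\Delta$, the maxima of $\dc$ and $\dper$ are $\Theta(\Delta)$.
\end{Theorem}
\begin{proof}
Take $\Delta+1$ disjoint sets of size $N$ and put a perfect matching between every two. This gives $(N!)^{\Delta(\Delta+1)/2}$ graphs. Letting $N\to\infty$ shows that one such graph has permutation dimension at least $\Delta/4$.

For the upper bound, choose $\varphi\colon V(G)\to\{0,\ldots,\Delta^2\}$ injective on every closed neighbourhood. One piece covers the monochromatic pairs.

By Observation~\ref{obs:basic}, with $b=\lceil\Delta^{0.1}\rceil$ and $r=21$, the complement of $\varphi(N[v])$ is a union of $O(\Delta)$ basic intervals. Let $v$ request these. The piece for $T$ is the complete bipartite graph between $\varphi^{-1}(T)$ and the requesting vertices. Apply Lemma~\ref{lem:schedule} once per scale, with cells as blocks and with one-member packings. This covers all pairs $uv$ with $\varphi(u)\notin\varphi(N[v])$.

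Finally, let $v$ request $\{c\}$ for each colour $c$ on $N(v)$, with single colours as blocks. Order $\varphi^{-1}(c)$, make it a clique, and join $v$ to the vertices preceding its unique neighbour of colour $c$. This is the comparability graph of a forest, and is a piece. Doing the same with the reverse order covers the remaining non-edges.
\end{proof}

\section{Sparse graphs with a small vertex cover}\label{sec:small}

The first lemma is in the spirit of the small dense subgraphs of Norin, Postle and Song~\cite{NPS}. Random walks were used to find minors in expanders by Krivelevich and Nenadov~\cite{KN}.

\begin{Lemma}\label{lem:cut}
Let $H$ be $d$-sparse, with $d^{O(1)}$ vertices and maximum degree at most $\Delta$, where $\Delta\geq d$. Let $X$ be a vertex cover of $H$ and let $1/\polylog d\leq\varepsilon\leq1/2$. We can delete $O(\varepsilon\Delta|X|+\varepsilon d|V(H)|)$ edges so that every component has at most $2d/\varepsilon^{65}$ vertices in $X$.
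\end{Lemma}
\begin{proof}
Whenever a vertex of $X$ has degree less than $\varepsilon\Delta$, or any vertex has degree less than $\varepsilon d$, delete its edges. Over the whole process this stays within the budget. When no such deletion is possible, consider a component with $e>0$ edges and $\rho d$ vertices in $X$. Then $\varepsilon\Delta\rho d/2\leq e\leq\Delta\rho d$. If $e\leq\Delta d/\varepsilon^{64}$, the component is small enough. Otherwise $\rho\geq\varepsilon^{-64}$, and we look for a sparse cut in it.

Let $P$ be the transition matrix of its simple random walk, and $1-\gamma$ the second largest eigenvalue. The number $a_L=\tr P^L$ is the sum, over closed walks of length $L$, of the product of the reciprocal degrees. Since $X$ is a vertex cover, $a_L\leq a_2\leq2\rho/\varepsilon$ for $L\geq2$. Also,
\begin{equation}\label{eq:trace}
a_{L+2}\leq2\tr\left(P^2\Big(\frac{\mathrm{Id}+P}2\Big)^L\right)\leq2+2(1-\gamma/2)^La_2 .
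\end{equation}
For the first inequality, expand the power. All traces are nonnegative, the even powers have total coefficient at least $1/2$, and each of them has trace at least $a_{L+2}$.

Put $q=\min\{\rho,d\}^{-1/4}$. In the component, make each vertex of $X$ a root with probability $q$, and let every non-root point to a uniformly random neighbour, all independently. Call the components of the pointer graph \emph{clusters}. Two vertices of a cluster are joined by a path on which every vertex points along the path towards one vertex, the \emph{apex}. At least half the vertices of a closed walk lie in $X$. This gives three estimates.

First, each cluster contains a root or a cycle of pointers. So the expected number of clusters is at most
\[
q\rho d+\sum_{L\geq2}(1-q)^{L/2}a_L=O(q\rho d).
\]
Second, an edge inside a cluster closes a path with one apex. So the expected number of such edges is
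\[
O\Big(\Delta\sum_{L\geq2}L(1-q)^{L/2}a_L\Big)=O\big(\Delta\rho/(\varepsilon q^2)\big)=o(e).
\]
Third, let $M$ count the ordered pairs of edges, possibly equal, that join the same two distinct clusters. Such a pair forms a closed walk with two disjoint paths, each having an apex. The walk and three positions on it determine the configuration. By~\eqref{eq:trace},
\[
\mathbb E M=O\Big(\Delta^2\sum_{L\geq2}L^3(1-q)^{L/2}a_L\Big)
=O\Big(\frac{\Delta^2}{q^4}+\frac{\Delta^2\rho}{\varepsilon\gamma^4}\Big)
=O\Big(\frac{\Delta^2\rho}{\varepsilon\gamma^4}\Big).
\]

By Markov's inequality, some outcome satisfies all three estimates up to a constant factor. Contract its clusters. By the Cauchy--Schwarz inequality, the resulting minor has $\Omega(e^2/M)=\Omega(\varepsilon^3\gamma^4\rho d^2)$ edges. It has $O(q\rho d)$ vertices, so $d$-sparsity gives $\gamma^4=O(q/\varepsilon^3)$.

Cheeger's inequality gives a nonempty set $S$ whose degree sum $\mathrm{vol}(S)$ is at most $e$, with at most $\sqrt{2\gamma}\,\mathrm{vol}(S)$ edges leaving it. Delete these edges, and charge
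\[
\sqrt{2\gamma}=O\Big(\varepsilon^{-1}\big((\Delta d/e)^{1/32}+d^{-1/32}\big)\Big)
\]
to each edge-end in $S$. Then continue the process. Each time an end is charged, the number of edges in its component at least halves. Its total charge is therefore $O(\varepsilon^{-1}(\varepsilon^2+d^{-1/32}\log d))=O(\varepsilon)$. There are at most $2\Delta|X|$ ends.
\end{proof}

\begin{Lemma}\label{lem:containers}
Let $H$ be $d$-sparse on $n\leq d^{O(1)}$ vertices, and let $R$ be its set of vertices of degree at most $4d$.
\begin{enumerate}
\item[(a)] Let $1/\polylog d\leq\varepsilon\leq1/2$. There are a partition of $V(H)$ into $O(1)$ classes and a family of \emph{containers}, each a subset of a class with size at most $d/\varepsilon^{O(1)}$, such that no vertex is in more than $d^{0.01}$ containers. Each $v\in R$ can select at most one container per class so that the number of neighbours of $v$ outside its containers, summed over $R$, is $O(\varepsilon dn)$.
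\item[(b)] There is a partition of $V(H)$ into parts of size at most $d\polylog d$ such that each $v\in R$ can select $O(\log d)$ parts, with the corresponding sum being $O(dn/\log d)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The first class consists of the vertices of degree at most $d/\varepsilon^2$, and contains $R$. Apply Lemma~\ref{lem:cut} to the graph it induces, with $X$ the whole class and with parameter $\varepsilon^3$. The resulting components are containers, and $v$ selects its own.

Let $X_1$ be the set of remaining vertices, so $|X_1|\leq2\varepsilon^2n$. Given $X_i\subseteq X_1$, start with the edgeless graph $\Gamma$ on $X_i$. Suppose that an unused $v\in R$ has a neighbour $u\in X_i$ that is non-adjacent in $\Gamma$ to more than $\varepsilon d$ other vertices of $N(v)\cap X_i$. Add those edges, mark $v$ as used, and repeat. Contracting each such $v$ into its $u$ shows that $\Gamma$ is a minor of $H$. So at most $|X_i|/\varepsilon\leq2\varepsilon n$ vertices are used. They select nothing here.

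Order $X_i$ so that every vertex has at most $2d$ later neighbours in $\Gamma$. Sample its vertices with probability $1/(\varepsilon d)$. A sampled vertex and its later neighbours form a container. Each unused $v$ selects the container of its first sampled neighbour, if there is one. In expectation it misses at most $2\varepsilon d$ neighbours in $X_i$. The expected total size of the containers is $O(|X_i|/\varepsilon)$. Fix an outcome in which both totals are within a factor 3 of these bounds.

Let $X_{i+1}$ consist of the vertices in more than $d^{0.01}$ of these containers. Make $X_i\setminus X_{i+1}$ a class and restrict the containers to it. Since $|X_{i+1}|\leq d^{-0.005}|X_i|$, there are $O(1)$ classes.

(b) Apply Lemma~\ref{lem:cut} with $\varepsilon=1/\log^2d$, first to $H[R]$ with $X=R$ and $\Delta=4d$. Then, for $\Delta=8d,16d,\ldots$, apply it to the edges between $R$ and the set $X$ of vertices with degree in $(\Delta/2,\Delta]$. Each of these $O(\log d)$ applications deletes $O(\varepsilon dn)$ edges. In each, the components split $X$ into parts, and $v$ selects the part in its own component.
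\end{proof}

\begin{Lemma}\label{lem:code}
Let $H$ be $d$-sparse on a set $V$ of $d^{O(1)}$ vertices. There is a partition $V_1,\ldots,V_p$ of $V$ with the following property, where $V_{\geq i}=V_i\cup\cdots\cup V_p$. Split $V$ uniformly at random into $\lceil d^{0.9}\rceil$ blocks. With probability $1-o(1)$, each block has a list of at most $d^{0.2}$ packings such that, for all $v\in V_i$ and $S\subseteq N[v]\cap V_{\geq i}$, both $V_{\geq i}\setminus S$ and $V\setminus S$ are unions of $O(d/\log d)$ members of these packings, at most $d^{0.2}$ from each block.
\end{Lemma}
\begin{proof}
We construct $V_1$ and its packings. Let $J=\lceil\log\log d\rceil$. For $j\in[J]$, let $U_j(v)$ be the union of the containers selected by $v\in R$ in Lemma~\ref{lem:containers}(a) with $\varepsilon=2^{-j}$. Regard the parts from (b) as containers of index $J+1$, and define $U_{J+1}(v)$ accordingly. For index $0$ use the single class $V$ and no containers, so $U_0(v)=\emptyset$.

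Put $e_j(v)=|N(v)\setminus U_j(v)|$. As $|R|\geq|V|/2$, the average over $R$ of
\begin{equation}\label{eq:cost}
e_{J+1}(v)+\sum_{j=0}^J\frac{(j+1)e_j(v)}{\log d}
\end{equation}
is $O(d/\log d)$. Let $V_1$ be a set of at least $|V|/4$ vertices of $R$ for which~\eqref{eq:cost} is $O(d/\log d)$.

Fix $v\in V_1$ and $0\leq j\leq J$. For each container $U'$ of index $j+1$ selected by $v$ and each class $C$ of index $j$, form a set $Y$ as follows. If $v$ selected a container $U$ in $C$ with $|U\cap U'|\geq d^{0.99}$, let $Y=(U'\cap C)\setminus U$. Otherwise let $Y=U'\cap C$.

These $O(\log d)$ sets $Y$ are disjoint and contain $U_{j+1}(v)\setminus U_j(v)$. They contain at most $e_j(v)+d^{0.99+o(1)}$ vertices of $N[v]$. Their total size is at most $2^{-j}w_jd$, where $w_j=2^{C_0(j+1)}$ for a constant $C_0$. A container $U'$ has such a large intersection with at most $d^{0.02+o(1)}$ containers $U$. Hence, over all $v$ and $j$, a vertex lies in at most $d^{0.03+o(1)}$ distinct sets $Y$. With probability $1-d^{-\omega(1)}$, every set $Y$ and every $N[v]$ with $v\in V_1$ has at most $d^{0.11}$ vertices in each block.

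Order the intersection of each $Y$ with each block, and cut it into segments of length $\lceil w_j\log d\rceil$, the last possibly shorter. List every set obtained from an interval of a segment by removing at most $\sigma_j=\lfloor c\log d/(j+1)\rfloor$ vertices. For a small constant $c>0$, the standard binomial estimate shows that a segment gives at most $d^{0.01}$ sets. The listed sets have size at most $\polylog d$, and a vertex is in at most $d^{0.04+o(1)}$ of them. So they can be split greedily into $d^{0.05}$ packings.

For $S\subseteq N[v]$, the sets $Y\setminus S$ belonging to $v$ and $j$ together form a union of
\[
O\left(\frac{2^{-j}d}{\log d}+\frac{e_j(v)}{\sigma_j}+d^{0.99+o(1)}\right)
\]
listed sets. Summing over $j$, we cover $U_{J+1}(v)\setminus S$ by $O(d/\log d)$ listed sets disjoint from $S$.

Next, order each block so that the parts from (b) are consecutive. List its basic intervals with $b=\lceil d^{0.01}\rceil$ and $r=O(1)$; these form $O(b^2)$ packings. The set $V\setminus(U_{J+1}(v)\cup S)$ consists of $O(d^{0.9}\log d+e_{J+1}(v))$ intervals of blocks, so it needs $O(d/\log d)$ basic intervals. In all, we have used at most $d^{0.11+o(1)}$ sets from each block.

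Repeat the construction in $H-V_1$, and so on. This ends after $p=O(\log d)$ steps. Finally, add the intersection of each block with each $V\setminus V_{\geq i}$ as a one-member packing.
\end{proof}

\begin{Theorem}\label{thm:cover}
If $H$ is $d$-sparse and has a vertex cover $W$ of size $d^{O(1)}$, then $\dc(H)=O(d/\log d)$.
\end{Theorem}
\begin{proof}
Suppose first that $|V(H)|\leq d^{O(1)}$. Take $O(1)$ independent random partitions into blocks. With positive probability, all satisfy Lemma~\ref{lem:code} and every two vertices are separated by one of them. For each partition, let $v\in V_i$ request the sets forming $V_{\geq i}\setminus N[v]$, except those in its own block. Apply Lemma~\ref{lem:schedule}, with vertices as colours and with complete bipartite pieces. This covers all non-edges.

In general, apply Observation~\ref{obs:shadow} to the single vertices outside $W$. The first case handles the graph induced by $W$ and the exceptional vertices. One piece covers all pairs outside $W$.

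For every non-exceptional $y\notin W$, the set $S=N(y)$ is a clique of $\Gamma$. Apply Lemma~\ref{lem:code} to $\Gamma$. Then $S\subseteq N_\Gamma[v]\cap V_{\geq i}$ for some $i$ and $v\in V_i$; if $S\neq\emptyset$, take a member of $S$ in the earliest part. Let $y$ request the sets forming $W\setminus S$, give all such $y$ one new colour, and apply Lemma~\ref{lem:schedule} again.
\end{proof}

\section{Tree decompositions with small adhesion}\label{sec:tree}

We use rooted tree decompositions in the following form.

\begin{Definition}[layout]
A \emph{layout} of $G$ is a rooted tree with a partition of $V(G)$ into sets $W_x$, indexed by its nodes, such that the ends of every edge belong to equal or comparable nodes. The vertices of $W_x$ are \emph{born} at $x$. Let $V_x$ be the set of vertices born at or below $x$. The vertices of $A(x)=N(V_x)\setminus V_x$ are \emph{alive} at $x$.
\end{Definition}

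A vertex alive at $x$ is born at a proper ancestor of $x$, and is alive at every later node of the path from there to $x$.

If $G$ is connected, we can make the layout \emph{normal}, meaning that every $G[V_x]$ is connected. Given a connected set $C$, initially $V(G)$, take the topmost node $x$ with $W_x\cap C\neq\emptyset$. Put $W_x\cap C$ at the root and recurse on the components of $C\setminus W_x$. The new sets $W$ and $A$ are subsets of the corresponding old ones, and no new ancestor relations arise.

\medskip
\noindent\textbf{Epochs.}
Suppose that $|A(x)|\leq k$ for all $x$, and let $m$ be a positive integer. We define nested partitions of the tree into subtrees, called \emph{epochs}. The whole tree is the epoch of level $0$. To partition an epoch $I$ of level $\ell-1$ into epochs of level $\ell$, repeatedly take a topmost unassigned node $x$ of $I$. Its epoch consists of $x$ and all its descendants $y\in I$ such that at least $m$ vertices born in $I$ above $x$ are alive at $y$.

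Write $I_\ell(x)$ for the epoch of level $\ell$ containing $x$. If it has more than one node, then at least $m$ vertices of $A(x)$ are born in $I_{\ell-1}(x)\setminus I_\ell(x)$. So the epochs of level $D=\lfloor k/m\rfloor+1$ are single nodes.

The epochs of level $\ell$ inside $I_{\ell-1}(x)$ form a rooted tree. The words parent, child and depth, applied to epochs, refer to this tree. The parent of $I_\ell(x)$ is the \emph{previous} epoch of $x$ at level $\ell$. Its other proper ancestors are the \emph{old} epochs of $x$ at level $\ell$. Every proper ancestor of $x$ is in a previous or old epoch at exactly one level.

Let $\old_\ell(x)$, also written $\old(I_\ell(x))$, be the set of vertices born in these old epochs and alive at the top of $I_\ell(x)$. That top node was not put in the previous epoch, so
\begin{equation}\label{eq:old}
|\old_\ell(x)|<m .
\end{equation}

\begin{Observation}\label{obs:dead}
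Let a subtree of a layout be partitioned into subtrees, called regions. Take disjoint vertex sets, each born within one region, and mark at most one set per region. Suppose that no vertex of a marked set is alive at the top of a lower region that has a marked set. Join each marked set $M$ to every set in a lower region at whose top no vertex of $M$ is alive, and put an arbitrary piece on each set. The result is a piece.
\end{Observation}
\begin{proof}
No edge of $G$ is added. The joining relation, directed downwards, is transitive, and any two predecessors of a set are joined. So we have substituted pieces into the comparability graph of a forest.
\end{proof}

For the rest of this section let
\[
s=\left\lfloor\frac{\log k}{1000\log\log k}\right\rfloor .
\]
We first show that $O(k/s)$ pieces leave only a short list of non-edges for each vertex.

\begin{Lemma}\label{lem:far}
Suppose that $G$ has a layout with exactly one vertex at each node, and identify nodes with vertices. If $|A(v)|<k$ for all $v$, then there are sets $A(v)\subseteq J(v)\subseteq J^+(v)$ of proper ancestors of $v$ such that:
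\begin{enumerate}
\item[(i)] $|J(v)|=O(k\log^2k)$ and $|J^+(v)|=O(k^2)$;
\item[(ii)] if $u\in J(v)$ and $z\neq u$ is on the tree path from $u$ to $v$, then $u\in J^+(z)$;
\item[(iii)] $O(k/s)$ pieces cover all pairs $uv$ in which $u\notin J(v)$ is a proper ancestor of $v$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\beta=\lceil\log^2k\rceil$, and form the epochs with $m=\lfloor k/\beta^2\rfloor$. Working downwards, give each $v$ a colour in $[k]$ not used on $A(v)$. A vertex of $A(v)$ is then the last of its colour on the path from the root to $v$. One piece covers the monochromatic pairs.

Cut $[k]$ into blocks of $w=\lceil\log^6k\rceil$ consecutive colours, the last possibly shorter. A \emph{type} $(T,\pi)$ is an interval $T$ of a block with a list $\pi=(c_1,\ldots,c_j)$ of $j\leq s$ distinct colours of $T$. There are at most $k^{0.01}$ types per block.

Let $n_c(u)$ count the ancestors of $u$ of colour $c$, including $u$ itself. Given a type, a vertex $u$ of colour $c_i$ has the \emph{key}
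\[
(n_{c_1}(u),\ldots,n_{c_i}(u),\infty,\ldots,\infty)
\]
of length $j$. For an epoch $I$ and a node $e\in I$, let $Z(I,e)$ consist of the vertices of $I$ whose colour is in $T\setminus\pi$, and those with colour in $\pi$ whose key is lexicographically less than $(n_{c_1}(e),\ldots,n_{c_j}(e))$. For a fixed type and epoch, these sets are nested.

Let $y\notin I$ be a node whose last ancestor in $I$ is $e$. Say that the type \emph{fits} $(I,y)$ if $\pi$ lists, from top to bottom, the colours of the vertices of $A(y)\cap I$ with colour in $T$. In that case the alive vertex of colour $c_i$ has a key beginning with $n_{c_1}(e),\ldots,n_{c_i}(e)$. Each other ancestor of $y$ in $I$ of that colour has no larger entry in these positions, and a smaller $i$th entry. Hence $Z(I,e)$ is disjoint from $A(y)$ and contains all other ancestors of $y$ in $I$ with colour in $T$.

For any $(I,y)$, the set $[k]$, with or without one prescribed colour, can be partitioned into the intervals of
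\begin{equation}\label{eq:types}
O\big(|A(y)\cap I|/s+k/w\big)
\end{equation}
fitting types.

\medskip
\noindent\emph{Step 1: previous epochs.}
At every level $\ell$ where $v$ has a previous epoch $I$, it requests such a family for $(I,v)$, omitting its own colour. By~\eqref{eq:types} it makes $O(k/s+Dk/w)=O(k/s)$ requests. Regard each triple $(\ell,T,\pi)$ as a separate one-member packing.

For such a triple and an epoch $I$, collect the requesting vertices according to the child of $I$ that contains them. Vertices in one child have the same set $Z(I,e)$, and $G$ has no edges between different children. Observation~\ref{obs:laminar} and substitution give a piece joining every requesting vertex to its set. These pieces are disjoint for different $I$. By Lemma~\ref{lem:schedule}, $O(k/s)$ pieces now cover $uv$ whenever $u\notin A(v)$ is an ancestor of $v$ in a previous epoch.

\medskip
\noindent\emph{Step 2: most of each old epoch.}
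Let $I$ be an old epoch of $v$, and let $y$ be the top of the grandchild of $I$ on the way to $v$. Call $A(y)\cap I$ the \emph{remnant} of $I$ for $v$. By~\eqref{eq:old}, it has fewer than $m$ vertices.

Fix a level $\ell$, a parity, and an epoch $I^*$ of level $\ell-1$. Consider the epochs $I$ of level $\ell$ in $I^*$ whose depth has that parity. The top $y$ of each grandchild of $I$ requests $O(m/s)$ fitting types whose intervals partition $[k]$. Schedule these by Lemma~\ref{lem:schedule}, giving the requests a new dummy colour.

For each round, build a piece on $I$ and the nodes of $I^*$ below it, from the bottom upwards. Use Observation~\ref{obs:laminar} to join each $y$ to its scheduled set $Z(I,e)$, if it has one. Then substitute for $y$ the piece already built on $V_y\cap I^*$. The result is a piece, because $G$ has no edges between different sets $V_y$, or between $V_y$ and its set $Z(I,e)$.

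Take the disjoint union over all $I^*$. Over all levels and both parities we use $O(Dm/s)=O(k/s)$ pieces. They cover $uv$ whenever the ancestor $u$ lies in an old epoch of $v$ but outside its remnant.

\medskip
\noindent\emph{Step 3: remnants.}
Let $A^*(v)=A(v)\cup\bigcup_\ell\old_\ell(v)$, so $|A^*(v)|\leq3k$. Put $B=\lceil9k/\beta\rceil$. Working downwards, choose labels $b_1(v),b_2(v)\in[B]$ such that:
\begin{enumerate}
\item[(a)] for $i=1,2$, at most $\beta$ vertices of $A^*(v)$ have the same label $b_i$ as $v$;
\item[(b)] for every $\ell$ there is an $i$ such that no vertex of $\old_\ell(v)$ has the same label $b_i$ as $v$.
\end{enumerate}
Condition (a) forbids at most $B/3$ values for each label. Once $b_1(v)$ is chosen, at most $\beta$ levels fail (b) with $i=1$. These forbid at most $\beta m\leq B/9$ further values of $b_2(v)$. So the choice is possible. By (a), applied to its lowest vertex with a given label, any set $A(y)$ has at most $\beta+1$ vertices with that label.

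Fix $i$, let $P,P'$ be two label classes of $b_i$, possibly equal, and let $X=P\cup P'$. Put $\theta=\lceil\log k\rceil$, and call an epoch $I$ \emph{heavy} if $|\old(I)\cap X|\geq\theta$. We build pieces on $X$ by applying Observation~\ref{obs:dead} recursively. Inside each epoch, the regions are the epochs $I$ of the next level. Unless stated otherwise, the vertex sets are the sets $X\cap I$, each carrying its recursively built piece. There are two kinds of pieces.

For the first kind, number each non-heavy epoch $I$ from $[\theta+1]$. Avoid the numbers of its parent and of its ancestors that meet $\old(I)\cap X$. For each number, build one piece by marking $X\cap I$ for all $I$ with that number, at all levels. The hypothesis of Observation~\ref{obs:dead} holds by the choice of numbers.

For the second kind, fix an integer $0\leq h\leq2\beta/\theta$, a class $Q\in\{P,P'\}$ and a parity. Suppose that $I$ is heavy and lies in exactly $h$ heavy epochs of smaller level. Replace $X\cap I$ by the two sets $Q\cap I$ and $(X\setminus Q)\cap I$, with edgeless pieces. Mark $Q\cap I$ if $\old(I)\cap Q=\emptyset$ and the depth of $I$ has the given parity. Mark nothing else. Of two comparable regions with marked sets, the upper is old for the lower, so the hypothesis holds again.

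We have built $O(\log k)$ pieces on $X$. By Lemma~\ref{lem:parts}, all choices of $i,P,P'$ need only $O(B\log k)=O(k/\log k)$ pieces.

Now let $u$ be an ancestor of $v$ in an old epoch $I$ of level $\ell$. Choose $i$ by (b) for $u$ and $\ell$, and let $P,P'$ be the classes of $u,v$. Suppose that
\begin{equation}\label{eq:gone}
I\cap\old_\ell(v)\cap(P\cup P')=\emptyset .
\end{equation}
If $I$ is not heavy, a piece of the first kind covers $uv$. Otherwise, let $h$ count the heavy epochs of smaller level containing $I$. They contain both $u$ and $v$, and their sets $\old(\cdot)$ are disjoint. So (a) gives $h\theta\leq2\beta$. Then $P\cap I$ is marked in a piece of the second kind, which covers $uv$.

\medskip
\noindent\emph{The lists.}
Let $J^+(v)$ consist of $A(v)$ and, for each $\ell$, the remnants of the old epochs $I$ of level $\ell$ that meet $\old_\ell(v)$. Let $J(v)$ consist of $A(v)$ and those $u$ in these remnants for which some vertex of $I\cap\old_\ell(v)$ shares its label $b_1$ or $b_2$ with $u$ or with $v$. All other remnant vertices satisfy~\eqref{eq:gone}. This proves (iii).

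We have $|J^+(v)|\leq k+Dm^2$. Sharing a label with $u$ contributes at most $2Dm(\beta+1)$ vertices to $J(v)$, and sharing one with $v$ contributes at most $2\beta m$. This proves (i).

For (ii), we may assume that $u\notin A(z)$. Then $u$ is in the remnant of some $I$ for $v$, and $z$ is below the node $y$ defining that remnant. So $I$ is old for $z$, with the same remnant, and $I\cap\old_\ell(v)\subseteq\old_\ell(z)$. Thus $u\in J^+(z)$.
\end{proof}

The lists will be dealt with by random packings. We use McDiarmid's inequality in the following form. If a count with mean $\mu$ depends on $N$ independent choices, each of which changes it by at most 2, then it is zero with probability at most $\exp(-\mu^2/(2N))$.

\begin{Lemma}\label{lem:hash}
Let $\Omega$ be a set of $k^{O(1)}$ colours and let $1\leq D\leq2k^{0.2}$.
\begin{enumerate}
\item[(a)] There is a list of $O(k/s)$ packings in $\Omega$, with members labelled from $[D]$, with the following property. Let $a\in\Omega$. For $\ell\in[D]$, let $S_\ell,X_\ell\subseteq\Omega$ be disjoint, with $|S_\ell|\leq z_\ell$ and $|X_\ell|\leq z_\ell\log^4k$, where $\sum z_\ell\leq k$. We can select at most one member from each packing that avoids $a$ so that the selected members labelled $\ell$ are disjoint from $S_\ell$, and the number of elements of $X_\ell$ that they miss, summed over $\ell$, is $O(k/s)$.
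\item[(b)] Put $m=\lceil k^{0.8}\rceil$, $Q=\lceil k^{0.1}\rceil$ and $\kappa=k/(sQ)$. There is a list of $Q$ packings in $\Omega$ with the following property. Let $a\in\Omega$, let $U_1,\ldots,U_D\subseteq\Omega$ be disjoint sets of size less than $m$ and total size at most $k$, and let $X_\ell\subseteq U_\ell$. We can select pairs $(\ell,T)$, where $T$ is in a packing that avoids $a$ and $T\cap U_\ell\subseteq X_\ell$, so that the sets $T\cap U_\ell$ miss at most $k/s$ elements of $\bigcup X_\ell$. Each packing is used at most $11\kappa$ times, and each member at most $2\kappa/m$ times.
\end{enumerate}
\end{Lemma}
\begin{proof}
In both parts, each colour independently enters at most one member of each packing, and enters none with probability at least $1/2$. With high probability, every colour is avoided by at least a third of the packings.

(a) Round each $z_\ell$ up to the least power of two that is at least $\max\{z_\ell,k/D\}$. The sum is now at most $4k$. Take $K=\lceil Ck/s\rceil$ packings, for a large constant $C$. For each label and each power of two $z\in[k/D,2k]$, give each packing $\lfloor z/(D\log^3k)\rfloor$ members. A colour enters each of these with probability $p_z=\log k/(1000z)$.

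Fix a label, a value $z$, and disjoint sets $S,X$ with $|S|\leq z$ and $z/s\leq|X|\leq z\log^4k$. Call a corresponding member \emph{good} if it misses $S$ and contains at least $p_z|X|/2$ elements of $X$. Since $p_z|X|\geq\log\log k$, this has probability at least $(1-p_z)^z/2\geq k^{-0.004}$. The expected number of good members in a packing is at least $zk^{-0.21}$. So a packing has none with probability at most $\exp(-k^{0.3})$. A union bound over $\exp(k^{1+o(1)})$ choices shows that, for all these data, any $K/6$ packings include a good member.

Now select good members greedily from unused packings that avoid $a$. For each $\ell$, take $X$ to be the part of $X_\ell$ still missed, until $|X|<z_\ell/s$. This needs $O(\log\log k/p_{z_\ell})=O(z_\ell/s)$ steps. The total is below $K/6$ when $C$ is large, so the process cannot get stuck.

(b) Give each packing $20m$ members, each entered with probability $p=1/(40m)$. Call a member \emph{available} if its packing avoids $a$ and has been used fewer than $10\kappa$ times, and the member itself has been used fewer than $\kappa/m$ times. Greedily select pairs $(\ell,T)$ with $T$ available and $T\cap U_\ell$ consisting of exactly $s$ elements of $X_\ell$ that are still missed. There are at most $k/s$ steps. So at least $(Q/3-Q/10)20m-Qm\geq Qm$ members are always available.

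Suppose that more than $k/s$ elements are missed. Then at least $k/(2sm)$ indices $\ell$ each have at least $k/(2sD)$ missed elements. Fix the sets $U_\ell$, the missed elements and the set of available members. For such an index, a member gives a possible step with probability at least
\[
\left(\frac{pk}{2s^2D}\right)^s(1-p)^m\geq k^{-0.004}.
\]
The expected number of possible steps is thus at least $Qk^{0.99}$. This number depends on at most $Qk$ choices. Each changes it by at most 2, because the $U_\ell$ are disjoint. It is zero with probability at most $\exp(-k^{1.08}/2)$. There are only $\exp(O(k\log k))$ choices of the fixed data, so for some outcome a step is always possible.
\end{proof}

\begin{Theorem}\label{thm:tree}
Let $d/\log d\leq k=O(d)$. If a $d$-sparse graph $G$ has a layout with $|W_x|\leq d^{O(1)}$ and $|A(x)|\leq k$ for all $x$, then
\[
\dc(G)=O\left(\frac d{\log d}+\frac{k\log\log k}{\log k}\right).
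\]
\end{Theorem}
\begin{proof}
We may assume that $G$ is connected and the layout is normal.

\medskip
\noindent\emph{Step 1: single nodes.}
Let $G_x$ be obtained from $G[V_x]$ by contracting $V_y$ for each child $y$ of $x$. It has the vertex cover $W_x$, so Theorem~\ref{thm:cover} applies. Recursively substituting these graphs for the contracted vertices gives a supergraph of $G$ with cograph dimension $O(d/\log d)$.

Call $u$ \emph{relevant} to $v$ if $u\in W_x\cap A(y)$ and $v\in V_y$, for some node $x$ and child $y$ of $x$. Only non-edges with one end relevant to the other remain to be covered.

\medskip
\noindent\emph{Step 2: short lists.}
Apply Observation~\ref{obs:shadow} to $W_x$ and the sets $V_y$ of its children. The graph $\Gamma$ has an ordering in which each vertex has at most $2d$ later neighbours. So there are $d^{O(1)}$ sets of size $O(d)$ such that every $W_x\cap A(y)$ lies in one of them. A random partition therefore splits $W_x$ into $k$ \emph{groups}, possibly empty, each meeting every $W_x\cap A(y)$ in $O(\log d)$ vertices.

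Form a graph on the groups. The groups of $x$ form a clique, and are adjacent to all groups meeting $A(x)$. Replace each node by a path of its $k$ groups. This gives a layout with one vertex per node and fewer than $2k$ alive vertices at each node. Apply Lemma~\ref{lem:far}, and replace every group in the resulting pieces by an independent set on its vertices. We get $O(k/s)$ pieces of $G$.

For $v\in W_x$, let $L(v)$ be the set of vertices relevant to $v$ whose groups are in the list $J$ of the group of $v$. Then $A(x)\subseteq L(v)$ and $|L(v)|\leq k\log^4k$. It remains to cover the non-edges between $v$ and $L(v)$.

Working downwards, colour each $W_x$ injectively. Avoid all colours occurring in the groups of $J^+(z)$, where $z$ is the first group of $x$. This gives a colouring $\varphi$ with $k^{O(1)}$ colours. By Lemma~\ref{lem:far}(ii), it is injective on every $L(v)\cup\{v\}$. In the remaining steps, $x$ denotes the node where $v$ is born.

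\medskip
\noindent\emph{Step 3: listed vertices that are not alive.}
Apply Lemma~\ref{lem:hash}(a) with
\[
D=1,\quad z_1=k,\quad a=\varphi(v),\quad S_1=\varphi(A(x)),\quad X_1=\varphi(L(v)\setminus A(x)).
\]
For a member $T$, cut the tree into regions whose tops are the nodes $y$ with $\varphi(A(y))\cap T=\emptyset$. In each region mark the set of vertices with colour in $T$. Add the vertices that selected $T$ as unmarked singletons; each of them is born at the top of a region. Observation~\ref{obs:dead} gives a piece joining each of them to all vertices with colour in $T$ born above it.

The pieces for the members of one packing are disjoint. So $O(k/s)$ pieces join each $v$ to all but $O(k/s)$ vertices of $L(v)\setminus A(x)$.

\medskip
\noindent\emph{Step 4: alive vertices in previous epochs.}
Form the epochs of the layout of $G$ with $m=\lceil k^{0.8}\rceil$. Let $z_\ell$ count the vertices of $A(x)$ born in the previous epoch of $x$ at level $\ell$. Let $S_\ell$ and $X_\ell$ be the colours of the neighbours and non-neighbours of $v$ among them. Apply Lemma~\ref{lem:hash}(a) with $a=\varphi(v)$.

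Take a member $T$ labelled $\ell$ and an epoch $I$ of level $\ell$. Join the vertices born in $I$ with colour in $T$ to the vertices that selected $T$ and have previous epoch $I$. Every neighbour of such a vertex $v$ born in $I$ lies in $A(x)$, so this complete bipartite graph is a piece. For one packing these pieces are disjoint. We use $O(k/s)$ pieces, and leave $O(k/s)$ non-edges for each $v$.

\medskip
\noindent\emph{Step 5: alive vertices in old epochs.}
Let $A_\ell(x)=A(x)\cap\old_\ell(x)$. Apply Lemma~\ref{lem:hash}(b) with $a=\varphi(v)$, $U_\ell=\varphi(A_\ell(x))$ and $X_\ell=\varphi(A_\ell(x)\setminus N(v))$. Make $\lceil14\kappa\rceil$ odd copies and $\lceil14\kappa\rceil$ even copies of each packing. This gives $O(k/s)$ copies in all.

Working downwards, let $v$ assign each of its pairs $(\ell,T)$ to a copy of the packing of $T$, subject to three rules:
\begin{itemize}
\item the copy has the parity of the depth of $I_\ell(x)$;
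\item $v$ uses distinct copies for its different pairs;
\item no vertex of $A_\ell(x)$ has assigned a pair with the same member $T$ to this copy.
\end{itemize}
The last two rules forbid at most $11\kappa+m\cdot2\kappa/m=13\kappa$ copies, so the assignment exists.

Fix a copy and a member $T$. Suppose that $v$ assigned $(\ell,T)$ to it, and that $I_\ell(x)$ has depth $i$. Let $R_v$ be the union of all epochs of level $\ell$ in $I_{\ell-1}(x)$ with depth at most $i-2$. Let $Z_v$ be the set of vertices born in $R_v$ with colour in $T$; we ignore $v$ if this is empty. All neighbours of $v$ born in $R_v$ lie in $A_\ell(x)$, so $Z_v$ contains no neighbour of $v$.

Any two of the sets $R_v$ are disjoint or nested, and so the same holds for the sets $Z_v$. Suppose that $Z_w\subsetneq Z_v$, so $R_w\subsetneq R_v$. The level used by $w$ is then at least $\ell$. If it equals $\ell$, the parity rule shows that $w$ is born in $R_v$. If it is larger, then $w$ is born in the epoch of level $\ell$ containing $R_w$, which lies in $R_v$. In both cases an edge $vw$ would imply $w\in A_\ell(x)$, contrary to the third rule. Hence the cograph of Observation~\ref{obs:laminar} is a piece. Taking the disjoint union over $T$, we need one piece per copy. We leave at most $k/s$ non-edges for each $v$.

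\medskip
\noindent\emph{Step 6: the remaining pairs.}
Each $v$ has $O(k/s)$ uncovered non-neighbours $u\in L(v)$, with distinct colours different from $\varphi(v)$. Let it request the sets $\{\varphi(u)\}$. The piece for a colour joins each requesting vertex to its one such vertex of that colour, and is a star forest. Lemma~\ref{lem:schedule}, with single colours as blocks, completes the proof.
\end{proof}

\section{Upper bounds using excluded minors}\label{sec:minor}

A graph has \emph{layered treewidth} at most $a$ if it has a tree decomposition and a partition into a sequence of layers, with edges only within layers or between consecutive layers, such that each bag has at most $a$ vertices in each layer. The \emph{torso} of a bag is the graph induced by it, with its intersection with each neighbouring bag made into a clique.

\begin{Theorem}[\cite{GSW,DMW}]\label{thm:structure}
There is $a=t^{O(1)}$ such that every $K_t$-minor-free graph has a tree decomposition in which each torso has layered treewidth at most $a$ after at most $a$ of its vertices are deleted.
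\end{Theorem}

This combines two results. By~\cite[Theorem~1.1]{GSW}, the torsos can be taken to be almost embeddable, with the genus, the number of apex vertices, and the number and width of the vortices all polynomial in $t$. By~\cite{DMW}, such a graph without apex vertices has layered treewidth polynomial in the other three parameters.

We also need a fact about pathwidth. Recall that a graph has \emph{treedepth} at most $z$ if it is a subgraph of the comparability graph of a rooted forest with at most $z$ levels.

\begin{Lemma}\label{lem:path}
A graph of pathwidth less than $w$ has a 5-colouring, not necessarily proper, in which any two colours induce a graph of treedepth at most $4w^2$.
\end{Lemma}
\begin{proof}
We may assume that it is a connected interval graph, with each point in at most $w$ intervals. Cover the union by as few of the intervals as possible, say $J_1,\ldots,J_r$ from left to right. Choose $p_i\in J_i\cap J_{i+1}$, or one point $p_1\in J_1$ if $r=1$. By minimality, no interval contains both $p_i$ and $p_{i+2}$.

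Colour an interval that contains some $p_i$ by the least such $i$, modulo 5. The other intervals cover each point at most $w-1$ times; colour them inductively. The intervals of any two colours miss every fifth point $p_i$. So each component they induce has at most $4w$ intervals of the first kind. Delete these and apply induction.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $d,t\geq4$. Every $d$-sparse $K_t$-minor-free graph $G$ satisfies
\[
\dc(G)=O\left(\frac d{\log d}+\frac{t\log\log t}{\log t}\right).
\]
\end{Theorem}
\begin{proof}
We may assume that $d$ is large and $t\leq2d+2$. Put $\tau=t$. By Observation~\ref{obs:shadow}, $G$ and its induced subgraphs have the following property.
\begin{itemize}
\item[$(*)$] If $|X|\leq t^{O(1)}$, then any family of disjoint connected sets outside $X$, each with at least $\tau$ neighbours in $X$, has at most $t^{O(1)}$ members.
\end{itemize}
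We shall four times colour the graph with at most five colours and pass to the graph induced by two of them. By Lemma~\ref{lem:parts} this loses only a constant factor. We also pass to components freely.

\medskip
\noindent\emph{Step 1: polynomial treewidth.}
This step follows~\cite{DeVos,DHK}. Root the decomposition of Theorem~\ref{thm:structure}. Colour each vertex by its layer, modulo 3, in the topmost torso containing it. If it is one of the deleted vertices of that torso, colour it arbitrarily.

A clique of a torso has at most $3a$ vertices. Remove from a torso its deleted vertices and the vertices it shares with its parent, at most $4a$ in all. In what remains, each component induced by two colours lies in two consecutive layers. So two colours induce treewidth less than $6a$ in every torso, and hence in $G$. We may therefore assume that $G$ has a normal layout with one vertex per node and $|A(x)|\leq t^{O(1)}$.

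In such a layout, call the epochs of level 1 for $m=\tau$ \emph{windows}. A window with top $x$ has at most $t^{O(1)}$ leaves. Indeed, if it is not a single node, apply $(*)$ to $A(x)$ and the sets $V_y$ of its leaves $y$.

\medskip
\noindent\emph{Step 2: few distant alive vertices.}
Colour the windows by depth modulo 3 and keep two colours. The retained windows fall into \emph{units}, each a single window or a window with all its children. By~\eqref{eq:old}, fewer than $\tau$ retained vertices are alive at the top of a unit.

The pathwidth of a tree is at most linear in its number of leaves. So each window has pathwidth $t^{O(1)}$ as a tree. The same holds for each unit $C$: insert the path decompositions of the child windows one at a time into that of the top window.

Define a graph $H_C$ on $C$ by joining $u$ to $v$ when $u\in A(v)$. It contains $G[C]$, and every $A(y)\cap C$ is a clique in it. It has a tree decomposition indexed by $C$, with bags $(A(v)\cap C)\cup\{v\}$, so its pathwidth is $t^{O(1)}$. Colour all the graphs $H_C$ by Lemma~\ref{lem:path} and keep two colours. Each $H_C$ now has treedepth at most $z=t^{O(1)}$, witnessed by a forest $F_C$.

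Assemble these forests from the top. Let a unit $C'$ have top $y$, and let $C$ be the nearest unit above it. The retained vertices of $A(y)\cap C$ form a chain in $F_C$. Attach the roots of $F_{C'}$ below the lowest of them. If there is none, attach them where the roots of $F_C$ are attached, or leave them as roots if those are unattached. By induction, all retained vertices of $A(y)$ become ancestors of these roots.

We obtain a layout of each component with one vertex per node, in which \emph{fewer than $\tau$ vertices of any $A(v)$ are more than $z$ steps above $v$}. Making the layout normal preserves this property.

\medskip
\noindent\emph{Step 3: polynomial size and small adhesion.}
Form the windows of this new layout. They have $t^{O(1)}$ leaves. They also have height at most $z$: if $y\neq x$ is in the window with top $x$, then some vertex of $A(y)\cap A(x)$ is at most $z$ steps above $y$. So every window has $t^{O(1)}$ vertices.

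Again colour the windows by depth modulo 3 and keep two colours. In each unit, merge the top window $X$ with those of its children at whose tops at least $\tau$ vertices of $X$ are alive. By $(*)$, the merged set has size $t^{O(1)}$. Take the merged sets and the other retained windows as the sets $W_x$ of a layout, with the inherited tree order. At a merged set, fewer than $\tau$ vertices are alive. At any other node, fewer than $2\tau$ are alive.

Theorem~\ref{thm:tree} now applies with $k=\max\{2\tau,\lceil d/\log d\rceil\}$, and gives the result.
\end{proof}

Together with Theorem~\ref{thm:lower}, this gives the following.

\begin{Corollary}\label{cor:class}
Over any minor-closed class of finite density $d\geq4$, the maxima of $\dc$ and $\dper$ are $\Omega(d/\log d)$ and $O(d\log\log d/\log d)$. They are $\Theta(d/\log d)$ if the class excludes $K_t$ for some $t\leq d/\log\log d$.
\end{Corollary}

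The $K_t$-minor-free graphs have density $\Theta(t\sqrt{\log t})$, by Kostochka~\cite{Kos} and Thomason~\cite{Tho}. So the second statement applies to them.

\begin{Corollary}\label{cor:kt}
Over $K_t$-minor-free graphs, the maxima of $\dc$ and $\dper$ are $\Theta(t/\sqrt{\log t})$.
\end{Corollary}

\begin{Corollary}\label{cor:genus}
Over graphs of Euler genus at most $g$, the maxima of $\dc$ and $\dper$ are $\Theta(\sqrt g/\log g)$.
\end{Corollary}
\begin{proof}
An $n$-vertex graph of this class has at most $\min\{3n+3g,n^2/2\}$ edges. The class also contains a complete graph on $\Omega(\sqrt g)$ vertices. So its density is $d=\Theta(\sqrt g)$, and Theorem~\ref{thm:lower} gives the lower bound.

For the upper bound take $t=\lfloor2d\rfloor+2$. By Euler's formula, these graphs have no $K_{3,2g+3}$ minor. Hence $(*)$ holds with $\tau=3$, the family having at most $(2g+2)|X|^3$ members. The proof of Theorem~\ref{thm:main} used no other property of $\tau$. It now gives $O(d/\log d)$.
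\end{proof}

\section{Conclusion}\label{sec:conclusion}

Table~\ref{tab:results} collects the tight bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class & Earlier bound on $\dper$ & Maximum of $\dc$ and $\dper$\\
\hline
$K_t$-minor-free & $O(t^2)$ & $\Theta(t/\sqrt{\log t})$ {\tiny(Corollary~\ref{cor:kt})}\\
\hline
Euler genus $g$ & $O(g^{4/7})$ & $\Theta(\sqrt g/\log g)$ {\tiny(Corollary~\ref{cor:genus})}\\
\hline
Maximum degree $\Delta$ & $\Delta(\log\Delta)^{1+o(1)}$ & $\Theta(\Delta)$ {\tiny(Theorem~\ref{thm:degree})}\\
\hline
\end{tabular}
\caption{The largest cograph and permutation dimensions in three classes}
\label{tab:results}
\end{table}

Our constants are large, so we obtain nothing new for planar graphs. For a general minor-closed class, Corollary~\ref{cor:class} leaves a gap of $\log\log d$, which comes only from Section~\ref{sec:tree}.

\medskip
\noindent\textbf{Question.} Is every $d$-sparse graph the intersection of $O(d/\log d)$ cographs?

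\medskip
\noindent\textbf{Question.} Is every graph of maximum degree $\Delta$ the intersection of $(\frac12+o(1))\Delta$ cographs?

\begin{thebibliography}{99}
\bibitem{AMS} N. Alon, B. Mohar and D. P. Sanders, On acyclic colorings of graphs on surfaces, \emph{Israel J. Math.} 94 (1996).
\bibitem{AS} N. R. Aravind and C. R. Subramanian, Intersection dimension and graph invariants, \emph{Discuss. Math. Graph Theory} 41 (2021).
\bibitem{CF} D. Chacko and M. C. Francis, Representing graphs as the intersection of cographs and threshold graphs, arXiv:2001.00798.
\bibitem{DHK} E. D. Demaine, M. Hajiaghayi and K. Kawarabayashi, Algorithmic graph minor theory: decomposition, approximation, and coloring, \emph{Proc. FOCS} (2005).
\bibitem{DeVos} M. DeVos, G. Ding, B. Oporowski, D. P. Sanders, B. Reed, P. Seymour and D. Vertigan, Excluding any graph as a minor allows a low tree-width 2-coloring, \emph{J. Combin. Theory Ser. B} 91 (2004).
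\bibitem{DMW} V. Dujmovi\'c, P. Morin and D. R. Wood, Layered separators in minor-closed graph classes with applications, \emph{J. Combin. Theory Ser. B} 127 (2017).
\bibitem{EKT} P. Erd\H{o}s, H. A. Kierstead and W. T. Trotter, The dimension of random ordered sets, \emph{Random Structures Algorithms} 2 (1991).
\bibitem{EP} P. Erd\H{o}s and L. Pyber, Covering a graph by complete bipartite graphs, \emph{Discrete Math.} 170 (1997).
\bibitem{Esp} L. Esperet, Boxicity and topological invariants, \emph{European J. Combin.} 51 (2016).
\bibitem{FMM} M. C. Francis, A. Majumder and R. Mathew, Bounding threshold dimension: realizing graphic Boolean functions as the AND of majority gates, arXiv:2202.12325.
\bibitem{GSW} M. Gorsky, M. T. Seweryn and S. Wiederrecht, Polynomial bounds for the Graph Minor Structure Theorem, arXiv:2504.02532.
\bibitem{GMNS} C. Groenland, R. Montgomery, R. Nenadov and L. Sauermann, Poset dimension and maximum comparability degree, arXiv:2609.17344.
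\bibitem{HOQRS} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz, On the generalised colouring numbers of graphs that exclude a fixed minor, \emph{European J. Combin.} 66 (2017).
\bibitem{KY} H. A. Kierstead and D. Yang, Orderings on graphs and game coloring number, \emph{Order} 20 (2003).
\bibitem{Kos} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984).
\bibitem{KT} J. Kratochv\'il and Z. Tuza, Intersection dimensions of graph classes, \emph{Graphs Combin.} 10 (1994).
\bibitem{KN} M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Lup} O. B. Lupanov, On rectifier and switching-and-rectifier schemes, \emph{Dokl. Akad. Nauk SSSR} 111 (1956).
\bibitem{Mad} W. Mader, Homomorphies\"atze f\"ur Graphen, \emph{Math. Ann.} 178 (1968).
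\bibitem{NPS} S. Norin, L. Postle and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023).
\bibitem{SW} A. Scott and D. R. Wood, Better bounds for poset dimension and boxicity, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{Tho} A. Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).
\bibitem{Yao} A. C. Yao, Space-time tradeoff for answering range queries, \emph{Proc. STOC} (1982).
\end{thebibliography}

\end{document}
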